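# Spin-charge separation and logarithmic spin transport in weakly polarised 1D Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two halves of a repulsive spin-1/2 Fermi gas are prepared at different low temperatures and then joined. We determine the profiles predicted by generalised hydrodynamics when the magnetic field $h$ is at most of the order of the temperature $T$. The known analytic solution does not apply here, because infinitely many spin bound states are occupied. We show that the five-step energy profile survives down to $h=0$, and that density and magnetisation separate at leading order. The magnetisation, however, escapes the description by two Luttinger liquids. For $h\sim T$ its profile acquires a continuous term of order $T/\ln(1/T)$, which we obtain in closed form. For $h\sim T/\ln(1/T)$ the Luttinger prediction fails at leading order and is replaced by a universal scaling function, which develops a third front as the field decreases. All results are derived from the hydrodynamic equations with controlled errors and at arbitrary repulsion.

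## I. Introduction

At low energies, one-dimensional quantum fluids are usually described as Luttinger liquids [1]. For spin-1/2 fermions the theory contains two independent sound modes. At zero polarisation one carries the charge and the other the spin, and they travel at different speeds.

In integrable systems this picture can be tested against generalised hydrodynamics [2,3], which describes ballistic transport at any temperature. The simplest test is the bipartition protocol, in which two thermal half-lines are joined and local observables become functions of the ray $\zeta=x/t$. Conformal field theory predicts piecewise constant profiles [4]. The low-temperature expansion of the hydrodynamic equations confirms this in the XXZ chain, and shows that the fronts have a width of order $T$ [5].

Mestyán, Bertini, Piroli and Calabrese extended the expansion to the Yang-Gaudin gas [6]. They found five plateaux, with heights of order $T^2$, as expected for two decoupled liquids. Their calculation holds at fixed nonzero field, where spin bound states are exponentially rare. The two liquids then mix spin and charge, and the signature of separation is only indirect. Later work treated pulses and trap quenches, by zero-entropy hydrodynamics at $T=0$ and numerically at $T>0$ [7]. Recently the spin Drude weight was computed analytically at zero temperature, near full polarisation and at strong coupling [8].

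There is reason to expect different physics at weak fields. In isotropic magnets at fixed $T>0$, spin transport for $h\to0$ is dominated by very large bound states, and the spin Drude weight vanishes [9,10]. A Luttinger liquid instead has a finite Drude weight. The crossover between the two behaviours was raised as a problem in Ref. [10] and studied numerically, as a crossover in time at $h=0$, in Ref. [11]. To our knowledge, the hydrodynamic profiles for $T\to0$ with $h\lesssim T$ have not been obtained analytically.

In this work we obtain them, keeping all bound states. One consequence is that, in a uniform field $h\sim T$, a temperature step drives the steady spin current

$$
j_m\simeq\frac{h}{2\pi\ln(1/T)}\Big[\coth\frac{h}{T_L}-\coth\frac{h}{T_R}\Big].\tag{1}
$$

This current is independent of density and interaction strength, and is parametrically larger than the $O(T^2)$ current of Ref. [6]. As in that work, we take the thermodynamic Bethe ansatz (TBA) and the hydrodynamic equations as our starting point.

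Sections II and III set up the thermodynamics and the hydrodynamics. Section IV treats energy and particle density, Sec. V treats the magnetisation, and Sec. VI concludes. The estimates that complete the proofs are in the appendices.

## II. The model and its thermodynamics

We consider spin-1/2 fermions with Hamiltonian [12]

$$
\hat H=-\sum_i\partial_{x_i}^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0,
$$

and choose the unit of length so that $c=2$. The quasi-particles are charges with rapidity $k$ and spin strings of length $n\ge1$ with rapidity $\lambda$. Define

$$
a_y(\lambda)=\frac{y}{\pi(y^2+\lambda^2)},\qquad s(\lambda)=\frac1{4\cosh(\pi\lambda/2)},\qquad r=a_1\star s,
$$

where $\star$ denotes convolution, so that $\int s=\int r=1/2$. On sequences $u_n(\lambda)$ we define

$$
(Su)_n=s\star(u_{n-1}+u_{n+1}),\quad u_0=0,\qquad \Phi[u]=\frac12\lim_{n\to\infty}\int u_n\,d\lambda .
$$

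The charge root density $\rho$, the total densities $\rho_t,\rho_{t,n}$ and the string hole densities $\rho_{h,n}$ obey [13]

$$
\rho_t=\frac1{2\pi}+r\star\rho-s\star\rho_{h,1},\qquad \rho_{t,n}=\delta_{n1}\,s\star\rho+(S\rho_h)_n.\tag{2}
$$

Fix a reference chemical potential $A>0$. The densities of particle number $\hat N$, energy $\hat H-A\hat N$ and magnetisation $\hat M$ are

$$
\mathsf n=\int\rho\,dk,\qquad e=\int(k^2-A)\rho\,dk,\qquad m=\Phi[\rho_h].\tag{3}
$$

The products of the densities with the quasi-particle velocities satisfy (2) with $1/2\pi$ replaced by $k/\pi$. Inserted in (3), they give the currents.

### A. Thermal states at weak field

Consider a thermal state with temperature $T_\alpha$, chemical potential $A_\alpha$ and field $h_\alpha$ coupled to $2\hat M$. The label $\alpha=L,R$ is dropped from functions when only one state is involved. The charges have filling $\vartheta=1/(1+e^{\varepsilon/T_\alpha})$, and the fraction of empty $n$-string states is $b_n=\eta_n/(1+\eta_n)$. With $F_n=\ln(1+\eta_n)$ and $\Gamma=T_\alpha\ln(1+e^{-\varepsilon/T_\alpha})$, the TBA equations are [13]

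$$
\varepsilon=k^2-A_\alpha-r\star\Gamma-T_\alpha\, s\star F_1,\qquad \ln\eta_n=(SF)_n-\delta_{n1}\frac{s\star\Gamma}{T_\alpha}.\tag{4}
$$

Here $F_n=2n\mu_\alpha+o(n)$ uniformly in $\lambda$, with $\mu_\alpha=h_\alpha/T_\alpha$. Differentiating (4) shows that $v_n\rho_{h,n}=T_\alpha F_n'/2\pi$.

Throughout we take $T\to0$ with

$$
T_\alpha=\tau_\alpha T,\qquad \delta A_\alpha\equiv A_\alpha-A=O(T),\qquad 0\le\mu_\alpha\le\mu_{\max},\tag{5}
$$

where $\tau_\alpha>0$ and $\mu_{\max}$ are arbitrary and fixed. The limiting state is the unpolarised ground state, with dressed energy and total density

$$
\varepsilon_0=k^2-A+r\star(\vartheta_0\varepsilon_0),\qquad \rho_0=\frac1{2\pi}+r\star(\vartheta_0\rho_0).
$$

The even function $\varepsilon_0$ has two simple zeros $\pm B$ [13], and $\vartheta_0$ is the indicator of $[-B,B]$. The dressed charge is $Z=2\pi\rho_0(B)$, and the sound velocities are

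$$
v_c=\frac{\varepsilon_0'(B)}{2\pi\rho_0(B)},\qquad v_s=\frac{\int_{-B}^Be^{\pi k/2}\varepsilon_0'\,dk}{2\pi\int_{-B}^Be^{\pi k/2}\rho_0\,dk}.\tag{6}
$$

We also write

$$
\Lambda=\ln(1/T),\qquad \ell=2\Lambda/\pi,\qquad [n]=\frac{\sinh n\mu}{\sinh\mu}.
$$

As in the Kondo problem and the Heisenberg chain [14], the functions $F_n$ have kinks at $\lambda\approx\pm\ell$. These separate an inner and an outer plateau,

$$
F_n^{\rm in}=2\ln[n],\qquad F_n^{\rm out}=2\ln[n+1],\tag{7}
$$

on which $b_n^{\rm in}=1-[n]^{-2}$ and $b_n^{\rm out}=1-[n+1]^{-2}$.

## III. Bipartition protocol and hydrodynamic equations

At $t=0$ the half-lines $x<0$ and $x>0$ are in the thermal states $L$ and $R$. On the ray $\zeta$, a mode has the left filling if its velocity exceeds $\zeta$, and the right filling otherwise [2,3,6].

For a conserved density $q$ we study the flux through the ray, $J_q=j_q-\zeta q$. The continuity equation gives

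$$
q=-J_q',\qquad j_q=J_q-\zeta J_q'.\tag{8}
$$

Thus $J_q(0)$ is the steady current, and differences of $J_q$ give the profile averaged over any window of rays. Profiles below are meant in this averaged sense.

For a pair of coefficients $X_L,X_R$ we use the notation

$$
X\{z\}=X_L\max(z,0)+X_R\min(z,0).
$$

Set $w=(v-\zeta)\rho_t$, $\sigma=(v-\zeta)\rho$ and $u_n=(v_n-\zeta)\rho_{h,n}$. Since total densities are positive, the hydrodynamic prescription and (2) combine into

$$
w=\frac{2k-\zeta}{2\pi}+r\star\sigma-s\star u_1,\qquad \sigma=\vartheta\{w\},\qquad u_n=b_n\{\delta_{n1}s\star\sigma+(Su)_n\}.\tag{9}
$$

The fluxes are $J_{\mathsf n}=\int\sigma$, $J_e=\int(k^2-A)\sigma$ and $J_m=\Phi[u]$. This is a self-similar, nested version of the integral formulations of Ref. [15]. Appendix A shows that for small $T$ and bounded $\zeta$ there is exactly one solution with $w-k/\pi$ and $u$ bounded.

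The same appendix shows that, up to $O(T^2)$, $u$ equals the solution of the pure spin problem

$$
\hat u_n=b_n\big\{\delta_{n1}[(v_s-\zeta)f^+-(v_s+\zeta)f^-]+(S\hat u)_n\big\},\tag{10}
$$

where $f^\pm$ is the restriction of $s\star(\vartheta_0\rho_0)$ to $\pm\lambda>0$. For each reservoir we define non-negative right- and left-moving hole densities by

$$
\rho_n^{\alpha\pm}=b_n^\alpha\,[\delta_{n1}f^\pm+(S\rho^{\alpha\pm})_n].\tag{11}
$$

They are mirror images of each other.

For $|\zeta|\ge v_s$ the source in (10) has a single sign. Then $\hat u=(v_s-\zeta)\rho^{\alpha+}-(v_s+\zeta)\rho^{\alpha-}$, where $\alpha$ is the reservoir on that side. For $|\zeta|<v_s$ we write

$$
\hat u=P_L-P_R+\psi,\qquad P_L=(v_s-\zeta)\rho^{L+},\quad P_R=(v_s+\zeta)\rho^{R-}.\tag{12}
$$

For $z,z'\ge0$ one has $b\{z-z'\}=b^Lz-b^Rz'+(b^R-b^L)\min(z,z')$. Therefore

$$
\psi=(b^R-b^L)\min\Big(\frac{P_L}{b^L},\frac{P_R}{b^R}\Big)+\tilde b\,S\psi,\tag{13}
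$$

where $\tilde b_n(\lambda)$ lies between $b_n^L$ and $b_n^R$. The term $P_L-P_R$ describes two independent chiral fluids, and $\psi$ measures the failure of that description.

## IV. Profiles of energy and particle density

**Theorem 1.** *In the regime (5), including zero field, and uniformly for bounded $\zeta$,*

$$
J_{\mathsf n}=-\zeta\mathsf n_0+\sum_\pm \mathcal N\{\pm v_c-\zeta\}+O(T^2),\tag{14}
$$

$$
J_e=-\zeta e_0+\sum_\pm\big(E^c\{\pm v_c-\zeta\}+E^s\{\pm v_s-\zeta\}\big)+o(T^2),\tag{15}
$$

*where $\mathsf n_0,e_0$ are the ground-state values and*

$$
\mathcal N_\alpha=\frac{Z^2\delta A_\alpha}{2\pi v_c},\qquad E^c_\alpha=\frac{\pi T_\alpha^2}{12v_c}+\frac{Z^2\delta A_\alpha^2}{4\pi v_c},\qquad E^s_\alpha=\frac{\pi T_\alpha^2}{12v_s}+\frac{h_\alpha^2}{2\pi v_s}.
$$

*For positive fields and $|\zeta|\ge v_s$ one has $J_m=-\zeta m_\alpha+O(T^2)$, where $m_\alpha$ is the magnetisation of the reservoir on that side.*

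The proof is in Appendix B. Equation (15) is the five-step profile expected from conformal invariance [4]. It extends the result of Ref. [6] to a regime where the central charge of the spin mode comes from a sum over all strings.

The separation is now direct. At order $T$ the density has steps only at $\pm v_c$ and does not depend on the fields, while the magnetisation changes only for $|\zeta|\le v_s$. The two observables therefore identify the two liquids individually, which they cannot do at fixed field [6].

## V. Profiles of the magnetisation

### A. The homogeneous system

Let $\mu>0$ be fixed. The dressed magnetisations on the plateaux, $M_n=\frac12\partial_\mu F_n$, are

$$
M_n^{\rm in}=n\coth n\mu-\coth\mu,\qquad M^{\rm out}_n=M^{\rm in}_{n+1}.\tag{16}
$$

They solve $M=b\,SM$ with the plateau values of $b$. The scattering kernel of the strings decays only as $\lambda^{-2}$, so each kink has a long tail. Appendix C shows that, whenever $|\lambda-\ell|$ and $|\lambda+\ell|$ both diverge,

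$$
\rho_n^{\alpha\pm}(\lambda)=\frac{m_\alpha M_n^\alpha+o(T)}{\pi(\lambda\mp\ell)^2},\tag{17}
$$

with $M_n^\alpha$ taken on the plateau containing $\lambda$. These tails imply

$$
m_\alpha=\frac{h_\alpha}{\pi v_s}\Big[1+\frac1{2\Lambda}+o(1/\Lambda)\Big].\tag{18}
$$

This is the known logarithmic correction to the susceptibility of an isotropic spin liquid [16], and it checks the amplitude in (17).

### B. Fields of order $T$

Set $\xi=\zeta/v_s$.

**Theorem 2.** *Let $\mu_L,\mu_R>0$ be fixed. Let $\xi\in(-1,1)$ be fixed, or vary with $T$ so that $\Lambda^2(1-\xi^2)\to\infty$. Then*

$$
J_m=\frac{(v_s-\zeta)m_L-(v_s+\zeta)m_R}{2}+\big[\mathcal C+o(T/\Lambda)\big]\sqrt{1-\xi^2},\tag{19}
$$

$$
\mathcal C=\frac{\sqrt{h_Lh_R}}{2\pi\Lambda}\Big[\coth\frac{h_L}{T_L}-\coth\frac{h_R}{T_R}\Big].\tag{20}
$$

We give the computation here and justify the limits in Appendix C. When $(1-S)u$ decays exponentially in $n$, summation by parts gives

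$$
\Phi[u]=\int I[u]\,d\lambda,\qquad I[u]=\sum_nn\,((1-S)u)_n.\tag{21}
$$

If $u_n$ is independent of $\lambda$ and approaches $\text{const}\cdot n+u_\infty$ exponentially, the sum telescopes to $I[u]=u_\infty/2$.

Away from the kinks, (17) gives $P_\alpha\simeq p_\alpha M^\alpha$, with

$$
p_L=\frac{(v_s-\zeta)m_L}{\pi(\lambda-\ell)^2},\qquad p_R=\frac{(v_s+\zeta)m_R}{\pi(\lambda+\ell)^2}.
$$

The local solution of (10) with the same slope at large $n$ is $\hat u\simeq M\{p_L-p_R\}$. Hence

$$
\psi_n\simeq\min(p_L,p_R)(M_n^R-M_n^L),\qquad I[\psi]\simeq\tfrac12(\coth\mu_L-\coth\mu_R)\min(p_L,p_R),\tag{22}
$$

on both plateaux. The substitution $z=(\ell+\lambda)/(\ell-\lambda)$ gives

$$
\int\min(p_L,p_R)\,d\lambda=\frac{2}{\pi\ell}\sqrt{m_Lm_R(v_s^2-\zeta^2)}.
$$

Together with (18), this yields (19) and (20).

By (8), the profiles inside the spin cone are

$$
m\simeq\frac{m_L+m_R}2+\frac{\mathcal C}{v_s}\frac{\xi}{\sqrt{1-\xi^2}},\qquad j_m\simeq v_s\frac{m_L-m_R}2+\frac{\mathcal C}{\sqrt{1-\xi^2}}.\tag{23}
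$$

The first terms are the Luttinger plateaux. In the setting of Ref. [6], where $h_L=h_R$, Eq. (18) gives $m_L-m_R=o(T/\Lambda)$. The second terms are then the entire leading signal, and $\zeta=0$ gives Eq. (1).

The second terms grow to order $T$ as $1-|\xi|$ approaches $\Lambda^{-2}$. The scale of the spin front is therefore $1/\ln^2T$, in place of the scale $T$ found in Refs. [5,6].

For large $\mu_\alpha$ the coefficient $\mathcal C$ is exponentially small, consistent with its absence at fixed field. For small $\mu_\alpha$ the right-hand side of (1) tends to $(T_L-T_R)/2\pi\Lambda$. Since the current vanishes at $h=0$ by symmetry, a further regime must intervene.

### C. Fields of order $T/\ln(1/T)$

Now hold $\gamma_\alpha=\ell\mu_\alpha>0$ fixed. The relevant strings have length of order $\ell$, comparable to the distance between the kinks. We use a large-string scaling of the type introduced in Ref. [10], and from now on $x=\lambda/\ell$ and $y=n/\ell$. Define

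$$
V_\alpha(y)=\frac{\gamma_\alpha^2}{\sinh^2\gamma_\alpha y},\qquad K_\alpha(x,y)=\frac1\pi\Big[\frac{\gamma_\alpha y\coth\gamma_\alpha y-1}{x^2+y^2}+\frac{2y^2}{(x^2+y^2)^2}\Big].\tag{24}
$$

The Fourier transform of $K$ in $x$ is $(|k|+\gamma\coth\gamma y)e^{-|k|y}$, which shows that $\Delta K_\alpha=2V_\alpha K_\alpha$.

**Theorem 3.** *Fix $\gamma_L,\gamma_R>0$ and $|\xi|<1$, and set $\omega_L=(1-\xi)\tau_L$ and $\omega_R=(1+\xi)\tau_R$. The problem*

$$
\Delta U=2V\{U\},\qquad U=\omega_LK_L(x-1,y)-\omega_RK_R(x+1,y)+\Psi\qquad(y>0)\tag{25}
$$

*has a unique solution with $\Psi$ continuous up to $y=0$ and vanishing there and at infinity. Moreover,*

$$
J_m=\frac{T}{4\Lambda}\big[\mathcal J(\xi)+o(1)\big],\qquad \mathcal J=\lim_{y\to\infty}\int U\,dx.\tag{26}
$$

The proof is in Appendix D. The function $\mathcal J$ contains no microscopic parameter. The Luttinger prediction is $\omega_L\gamma_L-\omega_R\gamma_R$, and the contribution of $\Psi$ is of the same order. Two limits of the scaling solution are explicit, and both are derived in Appendix D.

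*Very weak fields.* Let $\gamma_\alpha\to0$ at fixed ratio. For $\omega_L\ne\omega_R$,

$$
\mathcal J=\gamma\{\omega_L-\omega_R\}+O(\gamma^2).\tag{27}
$$

The magnetisation then has a third front, inside the spin cone:

$$
\zeta_*=v_s\frac{T_L-T_R}{T_L+T_R},\qquad m\simeq\frac{T_L+T_R}{2\pi v_s}\times\begin{cases}h_L/T_L,&-v_s<\zeta<\zeta_*,\\ h_R/T_R,&\zeta_*<\zeta<v_s.\end{cases}\tag{28}
$$

The speed $\zeta_*$ is that of the boosted thermal state which forms between the spin fronts. The ratio $h/T$ is simply advected, as across a contact discontinuity in relativistic hydrodynamics [17]. A magnetisation jump carried by the largest strings is also known in the gapped XXZ chain, for oppositely polarised reservoirs [18].

For a uniform field and $T_L>T_R$, Eq. (27) gives the steady current $j_m\simeq(h/2\pi)(1-T_R/T_L)$. The Luttinger prediction is zero.

*Linear response.* Take $\tau_L=\tau_R=1$, and let $\gamma_L,\gamma_R\to\gamma$ after the scaling limit. The Drude weight of the scaling solution, defined as in Ref. [19] by $\mathcal D=\lim\int j_m\,d\zeta/(2h_L-2h_R)$, is

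$$
\mathcal D=\frac{v_s}{\pi}\int_0^\infty\!dy\,\frac{(\gamma y\coth\gamma y-1)^2}{\sinh^2\gamma y}\int dx\,\frac{(K_+-K_-)^2}{K_++K_-},\tag{29}
$$

where $K_\pm=K(x\mp1,y)$. Its limits are

$$
\frac{2\pi\mathcal D}{v_s}\simeq1-\frac1\gamma\quad(\gamma\to\infty),\qquad \frac{2\pi\mathcal D}{v_s}\simeq\frac89\gamma^2\ln\frac1\gamma\quad(\gamma\to0).\tag{30}
$$

Thus a single function of $\gamma=(2h/\pi T)\ln(1/T)$ connects the Luttinger value $v_s/2\pi$ to the $h^2|\ln h|$ law of isotropic magnets [9]. As a check, the term $\mathcal C$ in (23) gives the relative correction $-\pi\mu/(2\Lambda\sinh^2\mu)$, which equals $-1/\gamma$ for small $\mu$.

## VI. Conclusions

We have solved the low-temperature bipartition problem of the repulsive Yang-Gaudin gas at weak fields, where spin bound states cannot be discarded. Energy and density follow the two-liquid picture, and the separation of spin and charge is directly visible. Spin transport has a new characteristic field, $h\sim T/\ln(1/T)$. Above it the Luttinger profile receives the closed-form correction (19), and at this scale it is replaced by the scaling function (26).

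The Euler limit was taken first throughout, and we have not estimated the time needed to reach it. We have also left open the shape of the front for $1-|\xi|=O(\Lambda^{-2})$. The charge sector enters the spin problem only through the exponential tails of its driving terms, so we expect the same scaling functions in the Heisenberg and Hubbard chains.

## Appendix A: Comparison principle and basic bounds

The positive constants $C$ and $\kappa$ are independent of $T$, $n$, $\lambda$ and of $\zeta$ in a bounded interval.

### 1. Maximum principle

**Lemma.** *Let $0\le b_n(\lambda)\le1$ and $N\ge0$. Suppose that $u_N\le0$, that $u_n\le b_n(Su)_n$ for $n>N$, and that $\bar u_n=\sup_\lambda\max(u_n,0)$ is finite and $o(n)$. Then $u_n\le0$ for all $n\ge N$.*

*Proof.* We have $\bar u_n\le(\bar u_{n-1}+\bar u_{n+1})/2$. A convex sequence that is $o(n)$ cannot increase, and $\bar u_N=0$. ∎

We use two comparison functions. The first is $G=(1-S)^{-1}$, whose kernel is

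$$
G_{nn'}=a_{|n-n'|}+2a_{|n-n'|+2}+\dots+2a_{n+n'-2}+a_{n+n'},\qquad a_0=\delta.
$$

It is a sum of $2\min(n,n')$ Lorentzians, so

$$
\int G_{nn'}=2\min(n,n'),\qquad \pi\lambda^2G_{nn'}(\lambda)\le2nn',\tag{A1}
$$

with equality in the second relation as $|\lambda|\to\infty$. By the Lemma, $|u|\le S|u|+g$ implies $|u|\le Gg$ for bounded $u$ and $g\ge0$.

Each term of $G_{nn'}\star a_z$ is a function $a_{z+j}$ with $|j-n|\le n'$, and is at most $(1+n'/z)a_{z+n}$. Hence

$$
\sum_{n'}e^{-\nu n'}G_{nn'}\star a_z\le C\nu^{-2}\min(n\nu,1)\,a_{z+n}\qquad(\kappa/z\le\nu\le1).\tag{A2}
$$

The second comparison function is the infinite-temperature solution of Ref. [13],

$$
\varphi_n=\frac{[n+2]a_n-[n]a_{n+2}}{[n+1]},\qquad \varphi_n=b_n^{\rm out}\big(\delta_{n1}[2]s+(S\varphi)_n\big).
$$

Since $[2]b_1^{\rm out}>1$, the Lemma gives

$$
|u|\le b^{\rm out}S|u|+\delta_{n1}s\quad\Longrightarrow\quad|u|\le\varphi.\tag{A3}
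$$

From the explicit form, $\Phi[\varphi]=\sinh\mu$ and

$$
0\le\varphi_n\le C\Big[\frac{n^2}{(n^2+\lambda^2)^2}+\frac{\min(n\mu,n^2\mu^2)}{n^2+\lambda^2}\Big]\le Ca_n.\tag{A4}
$$

When two reservoirs are involved, $\varphi$ is taken at $\mu=\max(\mu_L,\mu_R)$.

### 2. Thermal states

The constants (7) solve the string equations in (4) without driving term, $F^{\rm out}$ for $n\ge1$ and $F^{\rm in}$ for $n\ge2$. Since $dF_n/d\ln\eta_n=b_n\in[0,1]$, the Lemma applies to differences of solutions. With $N=0$ and $N=1$ it gives

$$
F^{\rm in}\le F\le F^{\rm out},\qquad [n+1]^{-2}\le1-b_n\le[n]^{-2}.\tag{A5}
$$

The function $\Gamma$ is 1-Lipschitz in $\varepsilon$ and lies within $T_\alpha\ln2$ of $\max(-\varepsilon,0)$. Because $\int r=1/2$ and $F_1$ is bounded, $\varepsilon-\varepsilon_0=O(T)$ uniformly. In the norm $\|g\|=\int|g|\cosh(\pi k/2)\,dk$, both $\vartheta-\vartheta_0$ and $\Gamma+\vartheta_0\varepsilon_0$ are then $O(T)$.

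We have $|s\star g|\le2\|g\|s$, and $\kappa s\le s\star\Gamma\le Cs$. Equation (4) therefore gives

$$
b_1\le F_1\le\eta_1\le C\exp\big(-\kappa e^{\pi(\ell-|\lambda|)/2}\big),\qquad \eta_1s^j\le C_jT^j\sum_\pm s(\lambda\mp\ell)\quad(j\ge1).\tag{A6}
$$

The Lemma also gives $F_n-F_n^{\rm in}\le a_{n-1}\star F_1$ and $F_n^{\rm out}-F_n\le C\,G_{n1}\star\min(1,s/T)$. Hence, on the respective plateau,

$$
|F_n-F_n^{\rm in/out}|\le\frac{Cn}{\big||\lambda|-\ell\big|}.\tag{A7}
$$

### 3. Solution of the hydrodynamic equations

Fix $\sigma$. The right-hand side of the spin equation in (9) is monotone in $u$. By (A5) and (A6) it preserves the set

$$
|u_n|\le CT\|\sigma\|\sum_\pm\varphi_n(\lambda\mp\ell).
$$

Monotone iteration therefore produces a solution. By (A3), the difference of two bounded solutions obeys the same bound with $\|\sigma-\sigma'\|$ in place of $\|\sigma\|$.

The equation for $w$ is then a fixed-point problem with Lipschitz constant $1/2+O(T)$ in the supremum norm. It has a unique solution, and

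$$
w-w_0=O(T),\qquad\|\sigma-\vartheta_0w_0\|=O(T),\qquad w_0=\varepsilon_0'/2\pi-\zeta\rho_0.
$$

Expanding $s(\lambda-k)$ at large $|\lambda|$ and using (6),

$$
s\star\sigma=(v_s-\zeta)f^+-(v_s+\zeta)f^-+O(Ts+s^3).
$$

Now (A3) and (A6) give

$$
\rho^{\alpha\pm}_n\le CT\varphi_n(\lambda\mp\ell),\qquad |u_n-\hat u_n|\le CT^2\sum_\pm\varphi_n(\lambda\mp\ell),\qquad \int s\,|u_1-\hat u_1|=O(T^3).\tag{A8}
$$

The last bound uses the additional factor $b_1$ in the equation for $n=1$.

For identical reservoirs the problem is linear and $u=T_\alpha F'/2\pi-\zeta\rho_h$. With the errors in (A8), we obtain

$$
\rho_h\simeq\rho^++\rho^-,\qquad \frac{T_\alpha F'}{2\pi}\simeq v_s(\rho^+-\rho^-).\tag{A9}
$$

In particular $\Phi[\rho^{\alpha\pm}]=m_\alpha/2+O(T^2)$. This proves the last statement of Theorem 1 and gives the first term of (19).

Finally, $f^+$ and $f^-$ have disjoint supports, and $S\varphi\le\frac43\varphi$. The source in (13) thus satisfies

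$$
\Big|(b_n^R-b_n^L)\min\Big(\frac{P_L}{b^L},\frac{P_R}{b^R}\Big)_{\!n}\Big|\le CT\,\varphi_n(|\lambda|+\ell)\max_\alpha\,[n]_\alpha^{-2}.\tag{A10}
$$

## Appendix B: Expansion of the energy and density profiles

For a bare charge $q(k)$, let $q^{\rm dr}=q+r\star(\vartheta_0q^{\rm dr})$. Equation (9) and the symmetry of $r$ give the exact identity

$$
J_q-\int q\vartheta_0w_0=\int q^{\rm dr}\,(\vartheta-\vartheta_0)\{w\}\,dk-\int u_1\;s\star(\vartheta_0q^{\rm dr})\,d\lambda.\tag{B1}
$$

For the density $q^{\rm dr}=2\pi\rho_0$, and for the energy $q^{\rm dr}=\varepsilon_0$.

*Charge term.* By (A6), $s\star F_1=O(T)$ for bounded $k$. Linearising (4) then gives $\varepsilon=\varepsilon_0-2\pi\rho_0\,\delta A_\alpha+O(T^2)$ there.

The first integrand in (B1) is exponentially concentrated within $O(T)$ of $\pm B$. In that region $w=\rho_0(B)(\pm v_c-\zeta)+O(T+|k\mp B|)$. The Sommerfeld integral of $q^{\rm dr}(\vartheta_\alpha-\vartheta_0)$ around either Fermi point equals

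$$
\frac{Z^2\delta A_\alpha}{\varepsilon_0'(B)}+O(T^2)\qquad\text{or}\qquad\frac{\pi^2T_\alpha^2/6+Z^2\delta A_\alpha^2/2}{\varepsilon_0'(B)}+O(T^3),
$$

for density and energy respectively. These give $\mathcal N$ and $E^c$.

*Spin term.* By (A6), $\int s|u_1|=O(T^2)$, which completes the proof of (14). For the energy the spin term is $\int d_0u_1$, with $d_0=-s\star(\vartheta_0\varepsilon_0)\le Cs$. By (A8) we may replace $u$ with $\hat u$.

The source (A10) is at most $CT/[n(n^2+\ell^2)]$, so (A1) gives $\sup|\psi_2|=O(T\ell^{-2}\ln\ell)$. Equation (13) at $n=1$ and (A6) then give $\int d_0|\psi_1|=o(T^2)$. It remains to evaluate $\int d_0\rho_1^{\pm}$.

For $\lambda>0$ we have $\rho_1^-\le Cb_1T/\ell^2$. Using (A9) and integrating by parts,

$$
\int d_0\rho_1^\pm=-\frac{T_\alpha}{2\pi v_s}\int_0^\infty d_0'F_1\,d\lambda+o(T^2)=\frac{T_\alpha^2}{2\pi v_s}\int e^{-\theta}F_1^{\rm kink}\,d\theta+o(T^2).
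$$

Here $\theta=\pi\lambda/2+\text{const}$, and $F^{\rm kink}$ solves the string equations with driving term $e^{-\theta}$. Indeed, the $F_n$ are bounded and equicontinuous near the kink, every limit solves those equations, and the Lemma makes the solution unique. The bound (A6) gives dominated convergence.

The last integral follows from the standard dilogarithm argument [14]. Multiply the $n$th kink equation by $F_n'$, integrate, and sum over $n\le N$. The function $F_n$ increases from $l_n=2\ln[n]$ to $l_{n+1}$. Moreover $F_{N+1}-F_N\to2\mu$ uniformly, by (A5) for $\mu=0$ and by $F-2n\mu=G(1-S)F$ for $\mu>0$. Since $s$ is even, the sum telescopes to

$$
\lim_{N\to\infty}\Big[\frac{l_Nl_{N+1}}2+\frac{l_{N+1}^2-l_N^2}4+\mu(l_{N+1}-l_N)-\int_0^{l_{N+1}}\!\ln(e^z-1)\,dz\Big]=\frac{\pi^2}6+\mu^2.
$$

Thus $\int d_0\rho_1^{\alpha\pm}=E_\alpha^s+o(T^2)$, which proves (15). ∎

## Appendix C: Expansion at fixed $h/T$

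The local limits below are taken along subsequences. They exist because $|s'|\le Cs$ makes the rescaled functions $Su$ equicontinuous, while $b$ converges to its plateau value by (A7). In each case the limit is unique.

### 1. The tails

Write $\rho^+=Gg$ with $g=(1-S)\rho^+$. By (A4)–(A6) and (A8),

$$
|g_n|\le\frac{CTe^{-\kappa n}}{1+(\lambda-\ell)^2}.
$$

Let $\lambda_T$ move away from both kinks, and set $R=|\lambda_T-\ell|$. In $R^2\rho_n^+(\lambda_T+z)$, with $z$ fixed, split the convolution at $|\lambda'-\lambda_T|=R/2$.

In the far part, $R^2G_{nn'}\le Cnn'$, and this kernel tends to $2nn'/\pi$ at fixed $\lambda'-\ell$. By (21) the far part equals $2n\Phi[\rho^+]/\pi+o(T)$. The near part is at most $CT$, uniformly in $n$ and $z$.

Hence any limit of $R^2\rho^+/T$ solves the plateau equation $u=b\,Su$, and differs from $M_n\lim(m_\alpha/\pi T)$ by a bounded sequence. The Lemma forces this difference to vanish, which proves (17).

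### 2. The equilibrium magnetisation

Apply $I$ to the second relation in (A9) and integrate over $\lambda>0$. The error remains $O(T^2)$, because $1-b_n$ decays exponentially. Reflection symmetry gives

$$
\frac{m_\alpha}2=\frac{T_\alpha}{2\pi v_s}\big(I[F](\infty)-I[F](0)\big)+2\int_{-\infty}^0I[\rho^+]\,d\lambda+O(T^2).\tag{C1}
$$

We have $I[M^{\rm in}]=-\frac12\coth\mu$ and $I[M^{\rm out}]=\frac12(1-\coth\mu)$. By (17), the last term of (C1) is $(m_\alpha/2\Lambda)(\frac12-\coth\mu)+o(T/\Lambda)$.

For the first term, repeat the splitting argument for $F-F^{\rm in}=Gg$, around $\lambda=0$ and with $R=\ell$. Now $|g_n|\le Ce^{-\kappa n}$ everywhere, and $|g_n|\le Ce^{-\kappa n}/\ell$ for $|\lambda|<\ell/2$. The sum $\sum_nng_n$ tends to $0$ on the inner plateau and to $I[F^{\rm out}-F^{\rm in}]=\mu$ on the outer one.

The far part of $\ell(F_n-F_n^{\rm in})$ therefore tends to $(2n\mu/\pi)\int_{|z|>1}dz/z^2=4n\mu/\pi$, and the near part is bounded. The Lemma gives $\ell(F-F^{\rm in})\to(4\mu/\pi)M^{\rm in}$. Consequently

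$$
I[F](\infty)-I[F](0)=\mu\Big(1+\frac{\coth\mu}{\Lambda}\Big)+o(1/\Lambda).
$$

The terms in $\coth\mu$ cancel in (C1), leaving (18).

### 3. Proof of Theorem 2

Set $\ell_\xi=\ell\sqrt{1-\xi^2}$, which diverges by hypothesis. By (A4)–(A6) and (A8), the source in (13) is at most

$$
CTe^{-\kappa n}\min\Big(\frac{1-\xi}{(\lambda-\ell)^2},\frac{1+\xi}{(\lambda+\ell)^2}\Big)\le C\,\frac{T\ell_\xi}{\ell^2}\,e^{-\kappa n}a_{\ell_\xi}(\lambda-\xi\ell),
$$

where the minimum was bounded by the harmonic mean. Put $\lambda=\xi\ell+\ell_\xi z$. Then (A2) and (13) give

$$
|\psi_n|\le\frac{CT}{\ell^2},\qquad |((1-S)\psi)_n|\le\frac{CTe^{-\kappa n}}{\ell^2(1+z^2)}.\tag{C2}
$$

Pass to a subsequence along which $\xi$ converges. We have

$$
\lambda\mp\ell=\ell\sqrt{1\mp\xi}\,\big(z\sqrt{1\pm\xi}\mp\sqrt{1\mp\xi}\big).
$$

For all but at most two values of $z$, both distances diverge and $\ell^2p_\alpha/T$ has a finite limit $\bar p_\alpha$.

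By (17) and (C2), any local limit of $\ell^2\hat u/T$ solves $u=b\{Su\}$ on the plateau and differs from $\bar p_LM^L-\bar p_RM^R$ by a bounded sequence. The sequence $M\{\bar p_L-\bar p_R\}$ has both properties, so by the Lemma it is the limit. This proves (22) with error $o(T/\ell^2)$.

By (C2), dominated convergence applies to the sum over $n$ and the integral over $z$. The error in $\Phi[\psi]$ is thus $o(T\ell_\xi/\ell^2)$, as claimed. ∎

## Appendix D: The scaling limit at fixed $\gamma$

### 1. The chiral densities

Fix $N\ge2$. Integrating (A9) over $\lambda>0$ and using (A7), (A8) and $\mu\to0$, we find

$$
\int\rho_N^+\,d\lambda=\frac{T_\alpha}{\pi v_s}\ln\Big(1+\frac1N\Big)+o(T).
$$

By (A8) this mass is concentrated within $o(\ell)$ of $\lambda=\ell$.

For $n>N$, the Lemma and (A5) place $\rho_n^+$ between the solutions with coefficients $b^{\rm in}$ and $b^{\rm out}$ and the same value at level $N$. These solutions are obtained from $\rho_N^+$ by the Fourier multipliers $\tilde\varphi_{n-1}/\tilde\varphi_{N-1}$ and $\tilde\varphi_n/\tilde\varphi_N$, where

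$$
\tilde\varphi_n(\omega)=2e^{-(n+1)|\omega|}\big[\cosh\mu\,\sinh|\omega|+\sinh\mu\,\coth((n+1)\mu)\cosh\omega\big].
$$

At $\omega=k/\ell$ and $n=y\ell$,

$$
\ell\,\tilde\varphi_n/\tilde\varphi_N\to(N+1)(|k|+\gamma\coth\gamma y)e^{-|k|y},
$$

with an integrable majorant proportional to $(1+|k|)e^{-|k|y/2}$. The other multiplier has $N$ in place of $N+1$. Both $N\ln(1+1/N)$ and $(N+1)\ln(1+1/N)$ tend to one. Letting $T\to0$ and then $N\to\infty$ gives

$$
\pi v_s\ell^2\rho_n^{\alpha\pm}/T_\alpha\to K_\alpha(x\mp1,y),\tag{D1}
$$

locally uniformly for $y>0$. The same two bounds at $\omega=0$ and $n\to\infty$ give $\Phi[\rho^{\alpha\pm}]=(h_\alpha/2\pi v_s)(1+o(1))$.

### 2. Proof of Theorem 3

Here $[n]_\alpha^{-2}\le Cn^{-2}e^{-\kappa n/\ell}$. By (A4), the source (A10) is at most $CT\ell^{-3}e^{-\kappa n/\ell}a_\ell(\lambda)$. Define $\Psi_\ell=\pi\ell^2\psi/T$ and $g_\ell=\pi\ell^4(1-S)\psi/T$. Equations (A2) and (13) give

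$$
|\Psi_\ell|\le C\min(y,1)\,a_{1+y}(x),\qquad |g_\ell|\le Cy^{-1}e^{-\kappa y}a_1(x).\tag{D2}
$$

Take a subsequence along which $g_\ell$, divided by its majorant, converges weak-$*$ in $L^\infty$. Call the resulting limit $g$. For $y\ne y'$, the kernel $G_{nn'}(\ell x)$ is a Riemann sum converging to

$$
\frac1{2\pi}\ln\frac{x^2+(y+y')^2}{x^2+(y-y')^2},
$$

which is twice the Dirichlet Green function of the half-plane.

In $\psi=G(1-S)\psi$, the strips $y'<\epsilon$ and $|y'-y|<\epsilon$ contribute $O(\epsilon)$ to $\Psi_\ell$, by (A1) and (D2). Outside them the kernel converges boundedly. Hence $\Psi_\ell$ converges locally uniformly to a function $\Psi$ with $-\Delta\Psi=2g$, and (D2) gives the boundary conditions.

For $n\ge2$ we have $(1-S)\hat u=-(1-b)\{S\hat u\}$ and $(1-S)P_\alpha=-(1-b^\alpha)SP_\alpha$. By (A5), $\ell^2(1-b^\alpha)\to V_\alpha$. Together with (D1), this identifies $g$ and gives (25).

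The difference $W$ of two solutions satisfies $\Delta W=2\tilde VW$ with $\tilde V\ge0$. Then $|W|$ is subharmonic and vanishes on the boundary and at infinity, so $W=0$. The limit is therefore independent of the subsequence.

Finally, (21) and (D2) give $\Phi[\psi]=(T/\pi\ell)\big[\iint yg+o(1)\big]$. The Green representation gives $2\iint yg=\lim_{y\to\infty}\int\Psi\,dx$. Adding $\Phi[P_L]-\Phi[P_R]$ yields (26). ∎

### 3. The two explicit limits

Suppose that $-\Delta W+2\tilde VW=g$ with $\tilde V\ge0$. Suppose also that $W$ is bounded, and vanishes at infinity and on $y=0$ except possibly at $x=\pm1$. Comparison with the Green potential of $|g|$ gives

$$
\int|W|\,dx\le\iint y'\,|g|\,dx'dy'.\tag{D3}
$$

*Very weak fields.* Let $\omega_L>\omega_R$, the other case being symmetric. Set $U_0=\omega_LK_L(x-1,y)-\omega_RK_L(x+1,y)$. Then $W=U-U_0$ satisfies the hypotheses of (D3), with $|g|=2|V_L-V_R|\max(-U_0,0)$ and $|V_L-V_R|\le C\gamma^2$.

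Let $R_\pm$ be the distances from $(\pm1,0)$. By (24), $U_0<0$ requires $(R_+/R_-)^4>\omega_L/\omega_R$. This region is bounded and independent of $\gamma$, and the integral of $yK_L$ over it stays bounded as $\gamma\to0$. Thus $\mathcal J=\gamma_L(\omega_L-\omega_R)+O(\gamma^2)$, which is (27).

*Linear response.* The continuum form of (13) is

$$
-\Delta\Psi+2\tilde V\Psi=2(V_L-V_R)\min\big(\omega_LK_L(x-1,y),\,\omega_RK_R(x+1,y)\big),
$$

with $\tilde V$ between $V_L$ and $V_R$. Put $\delta\gamma=\gamma_L-\gamma_R$. By (D3), $\int|\Psi|\,dx=O(\delta\gamma)$, and replacing $\tilde V$ with $V$ changes $\mathcal J$ by $O(\delta\gamma^2)$.

The function $M=y\coth\gamma y-1/\gamma$ satisfies $M''=2VM$ and $\partial_\gamma V=-2VM$. Multiplying the equation by $M$ and integrating over the half-plane gives

$$
\mathcal J=(1-\xi)\gamma_L-(1+\xi)\gamma_R-4\delta\gamma\iint VM^2\min\big((1-\xi)K_+,(1+\xi)K_-\big)+O(\delta\gamma^2).
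$$

The integral of the minimum over $\xi\in(-1,1)$ is $2K_+K_-/(K_++K_-)$. By (8),

$$
\frac{2\pi\mathcal D}{v_s}=1-8\iint VM^2\frac{K_+K_-}{K_++K_-}.\tag{D4}
$$

Since $4VM^2\gamma\coth\gamma y=(M'^2-MM'')'$, we have $4\iint VM^2K_\pm=1$. This turns (D4) into (29).

For large $\gamma$, set $z=\gamma y$. Then $K_+K_-/(K_++K_-)\to(z\coth z-1)/[2\pi(1+x^2)]$, and $\int_0^\infty(z\coth z-1)^3\sinh^{-2}z\,dz=1/4$. This gives the first limit in (30).

For small $\gamma$, the range $1\ll y\ll1/\gamma$ dominates (29). There the integral over $x$ is asymptotically $4/y^3$ and its prefactor is $\gamma^2y^2/9$, which gives the second limit.
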